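# A hidden landscape at every energy of a discrete lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized states of a tight-binding chain are controlled by two landscapes, one at each edge of the spectrum. We construct a landscape for every energy. It measures the part of the Green function that crosses a cut of the chain, and it comes with an intrinsic length. For any potential, the eigenstates close to the chosen energy decay exponentially away from its wells, and the threshold defining the wells is optimal. The intrinsic length of the wells counts these states from above and below, in any energy window and with universal constants. For ergodic potentials the decay rate tends to the inverse localization length, and the landscape saturates at the delocalized resonances of the random dimer model. The confinement estimate extends to wires and to boxes in any dimension.

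---

Disorder traps waves by interference [1], in places that cannot be read off the potential. Landscape theory finds these places by solving the single Dirichlet problem $Hu=1$ [2]. The function $1/u$ acts as an effective potential: low energy states decay exponentially across its barriers [3], and its wells count them, a result known as the landscape law [4].

Lyra, Mayboroda and Filoche carried the theory over to a chain and found a second, dual landscape $u^*$ for the top of the spectrum [5]. Exponential decay [6] and a landscape law [7] have since been proved on $\mathbb Z^d$, again from the edges of the spectrum. Reference [5] asked whether its two landscapes belong to one scheme valid across the band, and whether landscapes can detect the resonant states of correlated disorder. Existing mid-band constructions go part of the way. The comparison-matrix landscape [8] needs a positivity condition that fails at weak disorder. The landscapes built on $H^\dagger H$ [9,10] give pointwise bounds at any energy, but those works prove neither exponential decay nor a two-sided count.

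In this paper we answer both questions, with the energy playing the role proposed in [5] for the wave vector. All proofs are in the Supplemental Material.

We begin with the two known landscapes. The Hamiltonian is
$$(H\psi)(n)=-\psi(n-1)-\psi(n+1)+V_n\psi(n),\qquad \psi(0)=\psi(L+1)=0, \tag{1}$$
with eigenvalues $E_j$ and real orthonormal eigenstates $\psi_j$. Suppose $2\le V_n\le 2+\lambda$, and let $u^*$ be the landscape of the potential $V_{\rm shift}-V$, with $V_{\rm shift}=4+\lambda$. The result of [5] is
$$\frac{|\psi_j|}{\max|\psi_j|}\le \min\{E_j\,u,\ (V_{\rm shift}-E_j)\,u^*\}. \tag{2}$$
By the maximum principle, $u$ and $u^*$ are at least $1/\lambda$, up to corrections that decay away from the ends. In the bulk, (2) therefore says nothing when $\lambda<E_j<4$. At weak disorder this is almost the whole band.

From now on $V$ is any real potential. Choose $z=E+i\varepsilon$ with $\varepsilon\ge0$, not an eigenvalue. We solve two Dirichlet problems, with a source at either end: $(H-z)g=\delta_1$, and $(H-z)f\propto\delta_L$ with $f_1=1$. We spread site $n$ over the interval $(n-1,n]$, so that vectors become step functions of $x\in(0,L)$. Define
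$$A(x)=\int_0^x|f|^2,\qquad B(x)=\int_x^L|g|^2,\qquad w=\sqrt{AB},\qquad \tau=\frac14\ln\frac AB . \tag{3}$$
The **landscape** $w(x)$ is the norm of the block of $(H-z)^{-1}$ that connects the two sides of $x$. The function $\tau$ is strictly increasing, and we call $d\tau$ the **intrinsic length**. Both are obtained in $O(L)$ operations.

Our first result is that $1/(4w)$ is a confining potential at any energy. Fix a radius $r>0$ and put $y=4rw$. The **wells** are the set $\Omega_r=\{y\ge1\}$. Let $\rho(x)$ be the distance from $x$ to the wells in the Agmon metric $\sqrt{(1-y)_+}\,d\tau$. Every eigenstate with $|E_j-z|\le r$ then obeys, for all $R\geq0$,
$$\int_{\{\rho\ge R\}}\Big(\frac1y-1\Big)_+\psi_j^2\,dx\ \le\ \frac14\,e^{-2R}\int_{\Omega_r}y\,\psi_j^2\,dx . \tag{4}$$
For $\varepsilon>0$ the right side is at most $(r/2\varepsilon)e^{-2R}$. No constant depends on the potential, the energy or the length, and the exponent is the full Agmon distance.

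The highest peak of the landscape locates the spectrum:
$$\frac14\le \operatorname{dist}(z,\operatorname{spec}H)\,\max w\le 1 . \tag{5}$$
The constant $1/4$ is optimal, so the factor $4$ in the definition of the wells cannot be lowered. The landscapes of [5] bound the two extreme members of the family:
$$w\le u/2\ \text{ at } z=0,\qquad w\le u^*/2\ \text{ at } z=V_{\rm shift}. \tag{6}$$

The wells also count the states. Take $\varepsilon>0$ and set
$$T=4\varepsilon^2w^2,\qquad h_j=\frac{\varepsilon^2}{(E_j-E)^2+\varepsilon^2}.$$
One has $0\le T\le1$. Physically, $T(x)$ is the Landauer transmission [11] across $x$ when every site leaks at rate $2\varepsilon$. It satisfies the exact identity
$$\sum_j h_j\,\psi_j(x)^2\,dx=T(x)\,d\tau . \tag{7}$$
Thus the $\mathcal L^2$ landscape of [9] is the product $2w\sqrt{\tau'}$ of a height and the square root of a decay rate. Separating these two factors is what makes (4) possible.

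Let $\Omega=\Omega_{2\varepsilon}=\{T\ge1/16\}$, and let $N(E,s)$ be the number of eigenvalues in $[E-s,E+s]$. We obtain a **landscape law at every energy and every resolution**:
$$\frac16\,N(E,\varepsilon)\ \le\ \int_\Omega d\tau\ \le\ 370\,N(E,10\varepsilon). \tag{8}$$
There is no correction term and no hypothesis on $V$. Unlike the Lorentzian sum in (7), the count vanishes when the wider window is empty. The law is also local. For an interval $I$, let $I^+$ be its neighborhood of intrinsic radius $3$. Then
$$\frac12\sum_{|E_j-E|\le\varepsilon}\int_{I\cap\Omega}\psi_j^2\,dx\ \le\ \int_{I\cap\Omega}d\tau\ \le\ 370\sum_{|E_j-E|\le10\varepsilon}\int_{I^+}\psi_j^2\,dx . \tag{9}$$
So the states lie near the wells by (4), and the wells are occupied in proportion to their length by (9).

We turn to the localization length, which [5] estimated numerically from the spacing of valleys. Let $V$ be bounded, stationary and ergodic, with Lyapunov exponent $\gamma$. Since $\tau$ diverges logarithmically at the ends, we integrate over $[1,L-1]$. Almost surely, as $L\to\infty$,
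$$\frac1L\int d\tau\to\gamma(z),\qquad \frac{\int T\,d\tau}{\int d\tau}\to\bar T=\frac{\partial\ln\gamma(E+i\varepsilon)}{\partial\ln\varepsilon}. \tag{10}$$
Cells of unit intrinsic length therefore have mean size exactly $1/\gamma(z)$. For $r=2\varepsilon$, the Agmon length per site has all its limit points in
$$\big[(1-4\bar T^{1/2})\,\gamma(z),\ \gamma(z)\big]. \tag{11}$$

Two opposite behaviors appear as $\varepsilon\to0$.

- If $\gamma(E)>0$, then $\bar T\to0$. The wells become sparse and the rate in (4) tends to the inverse localization length $\gamma(E)$. For independent disorder this holds at every energy and every nonzero disorder strength.
- If the transfer matrices at $E$ are uniformly bounded, then $\bar T\to1$ and the landscape saturates its upper bound. This happens at the resonances of the random dimer model [12].

Confinement does not require a single channel. Slice a wire, or a box of $\mathbb Z^d$, into $L$ layers of $m$ sites. Let $w(x)$ be the sum of the singular values of the block of $(H-z)^{-1}$ across the cut $x$. Then (4) holds with the same constants for every $m$, in a metric given in Theorem 4.

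Several ingredients have a history. The product $AB$ is Muckenhoupt's quantity for Hardy's inequality [13], and global estimates like (5) are known for canonical systems [14]. Eigenvalues of such systems have been studied through partitions of the interval [15]. Truncated norms of solutions are the basis of subordinacy theory [16]. The limits (10) are forms of the Thouless formula and of Kotani's identities [17]. Sums of singular values across a cut, and quadratic forms built from two Gramians, come from balanced truncation in control theory [18]. To our knowledge the estimate (4), its multichannel version and the laws (8)–(9) are new.

In summary, one family of landscapes confines and counts the eigenstates of a chain throughout the spectrum, and yields their localization length. As in [3,6], the estimates do not say which well a given state selects, so they are not a proof of Anderson localization. For $m>1$ we have proved confinement only, and only across the layers. A two-sided count in that setting, and a landscape resolved within each layer, remain open.

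## Supplemental Material

### 1. The Green function and the landscape

Let $G=(H-z)^{-1}$. Let $\mathcal G$ be the integral operator on $L^2(0,L)$ with kernel $G_{\lceil x\rceil\lceil x'\rceil}$. It acts as $G$ on step functions and vanishes on their orthogonal complement. In particular it is normal.

**Lemma 1 (Structure).** *For $x<x'$, $\mathcal G(x,x')=\mathcal G(x',x)=f(x)g(x')$. The function $\tau$ maps $(0,L)$ onto $\mathbb R$, with $\tau'>0$ and $|(\ln w)'|\le2\tau'$. Moreover $w\le\|G\|$. If $\varepsilon>0$, then $T\le1$ and (7) holds.*

*Proof.* The vector $f$ solves the homogeneous recursion with $f_0=0$, $f_1=1$. Column $k$ of $G$ solves the same recursion in the rows $n<k$. Hence $G_{nk}=f_nG_{1k}=f_ng_k$ for $n\le k$, and $G$ is symmetric. The last row gives $f_{L+1}g_L=1$, where $f_{L+1}=\det(H-z)$.

Thus $A,B>0$ on $(0,L)$ and $A(0)=B(L)=0$. We have
$$4\tau'=\frac{|f|^2}{A}+\frac{|g|^2}{B},\qquad 2(\ln w)'=\frac{|f|^2}{A}-\frac{|g|^2}{B}. \tag{S1}$$
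If $f_n=g_n=0$, column $n$ of $G$ would vanish. So $\tau'>0$, and the claims on $\tau$ follow.

The block $1_{<x}\mathcal G1_{>x}$ has rank one and norm $w(x)$, so $w\le\|G\|$. This block is unchanged if a constant is subtracted from $\mathcal G$. For $\varepsilon>0$ the spectrum of $\mathcal G$ lies on the circle $|\zeta-i/2\varepsilon|=1/2\varepsilon$, whence $w\le1/2\varepsilon$. Finally,
$$\sum_j\frac{\psi_j(x)^2}{|E_j-z|^2}=\int|\mathcal G(x,x')|^2dx'=|g|^2A+|f|^2B=4w^2\tau',$$
which is (7). ∎

**Lemma 2 (Band edges).** *If $V_n\ge2$ and $V_{\rm shift}-V_n\ge2$ for all $n$, then (6) holds.*

*Proof.* At $z=0$ the recursion shows that $f$ is positive and increasing, and that $g$ is positive and decreasing. Therefore
$$w^2\le\Big(g(x)\int_0^xf\Big)\Big(f(x)\int_x^Lg\Big).$$
The two factors add up to $\int\mathcal G(x,x')\,dx'=u(x)$, so $w\le u/2$. Conjugation by $(-1)^n$ turns $V_{\rm shift}-H$ into the Hamiltonian with potential $V_{\rm shift}-V$. It does not change the norms of the blocks, which gives the dual bound. ∎

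### 2. Control inequality at an arbitrary energy

Fix an eigenstate $\psi=\psi_j$ with $|E_j-z|\le r$. Put
$$a(x)=\int_0^xf\psi,\qquad b(x)=\int_x^Lg\psi,\qquad M=e^{2\tau}=\frac Aw=\frac wB,\qquad Q=M|b|^2-\frac{|a|^2}{M}.$$
By Cauchy–Schwarz, $|a|^2\le A$ and $|b|^2\le B$. So $|Q|\le w$, and $Q$ vanishes at both ends. The next lemma shows that $Q$ can decrease only inside the wells.

**Lemma 3 (Monotonicity).** *Everywhere,*
$$Q'\ge-2w\psi^2. \tag{S2}$$
*Wherever $y<1$,*
$$Q'\ge\frac2r\Big(\frac1y-1\Big)\psi^2\qquad\text{and}\qquad Q'\ge2\tau'\sqrt{1-y}\;|Q|. \tag{S3}$$

*Proof.* The eigenvalue equation reads $\psi=(E_j-z)(ga+fb)$. Also
$$Q'=M'\Big(|b|^2+\frac{|a|^2}{M^2}\Big)-2\psi\operatorname{Re}\Big(Mg\bar b+\frac{f\bar a}{M}\Big).$$
Set
$$\alpha=\frac{\sqrt{M'}\,|a|}{M},\qquad \beta=\sqrt{M'}\,|b|,\qquad p=\frac{|f|}{\sqrt{M'}},\qquad q=\frac{M|g|}{\sqrt{M'}} .$$
Using $M'=2\tau'M$ and (S1), we obtain
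$$p^2+q^2=2w,\qquad |\psi|\le r(q\alpha+p\beta),\qquad Q'\ge\alpha^2+\beta^2-2|\psi|(p\alpha+q\beta). \tag{S4}$$

Let $\sigma=\alpha^2+\beta^2$. Both $q\alpha+p\beta$ and $p\alpha+q\beta$ are at most $\sqrt{2w\sigma}$. Hence
$$Q'\ge\sigma-2|\psi|\sqrt{2w\sigma}\ge-2w\psi^2,\qquad \psi^2\le\tfrac r2\,y\,\sigma .$$
Next,
$$(q\alpha+p\beta)(p\alpha+q\beta)=pq\,\sigma+2w\alpha\beta\le w(\alpha+\beta)^2 .$$
Inserting this in (S4) gives
$$Q'\ge\tfrac12\big[(1-y)(\alpha+\beta)^2+(\alpha-\beta)^2\big]\ge(1-y)\,\sigma. \tag{S5}$$
With the bound on $\psi^2$, this proves the first inequality of (S3).

For $y<1$, the arithmetic–geometric mean inequality bounds the middle term of (S5) below by $\sqrt{1-y}\,|\beta^2-\alpha^2|$. Since $\beta^2-\alpha^2=2\tau'Q$, the second inequality follows. ∎

**Theorem 1 (Confinement).** *If $|E_j-z|\le r$, then $\Omega_r$ is not empty and (4) holds for all $R\ge0$.*

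*Proof.* The function $Q$ is continuous on $[0,L]$ and piecewise smooth inside, and $Q'$ is bounded below by (S2). So $Q'$ is integrable and $\int_0^LQ'=0$. If $\Omega_r$ were empty, (S3) would make this integral positive.

Let $J=(x_1,x_2)$ be a component of $(0,L)\setminus\Omega_r$, and let $\phi$ be a primitive of $\tau'\sqrt{1-y}$ on $J$. By (S3), both $e^{2\phi}Q$ and $e^{-2\phi}Q$ are nondecreasing on $J$.

The set $J\cap\{\rho\ge R\}$, if not empty, is an interval with endpoints $x_3\le x_4$. If $x_2<L$, then $\phi(x_2)-\phi(x_4)=R$, and so
$$Q(x_4)\le e^{-2R}Q(x_2).$$
If $x_2=L$, then $x_4=L$ and both sides vanish. In the same way, $Q(x_3)\ge e^{-2R}Q(x_1)$. The first inequality of (S3) now gives
$$\int_{J\cap\{\rho\ge R\}}\Big(\frac1y-1\Big)\psi^2\le\frac r2\big[Q(x_4)-Q(x_3)\big]\le\frac r2\,e^{-2R}\int_JQ' .$$
The outer inequality also holds when the set is empty, because $Q'\ge0$ on $J$. We sum over $J$ and use (S2):
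$$\sum_J\int_JQ'=-\int_{\Omega_r}Q'\le2\int_{\Omega_r}w\psi^2=\frac1{2r}\int_{\Omega_r}y\,\psi^2 .$$
This proves (4). ∎

**Corollary (Peak height).** *The bounds (5) hold, and $1/4$ cannot be increased.*

*Proof.* The upper bound is in Lemma 1. The lower bound says that $\Omega_r\ne\emptyset$ for $r=\operatorname{dist}(z,\operatorname{spec}H)$.

For optimality take $V_n=2\cosh k$ and $z=0$. By the maximum principle, $0\le G_{nn'}\le e^{-k|n-n'|}/(2\sinh k)$. With $\ell=1/(e^{2k}-1)$ and $x=n-1+s$, $0<s\le1$, summing the geometric series gives
$$w(x)\le\frac{\sqrt{(\ell+s)(\ell+1-s)}}{2\sinh k}\le\frac{\cosh k}{4\sinh^2k}.$$
As $L\to\infty$ the lowest eigenvalue tends to $2\cosh k-2$. The product in (5) is thus asymptotically at most $\cosh k/(2\cosh k+2)$, which tends to $1/4$ as $k\to0$. ∎

### 3. Landscape law in an arbitrary window

**Lemma 4 (Hardy's inequality).** *For a step function $\varphi$, let $a(x)=\int_0^xf\varphi$. Then $\int_0^L|a|^2A'/A^2\le4\|\varphi\|^2$. The mirror inequality holds for $g$ and $B$.*

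*Proof.* Call the integral $X$. It is finite, since the integrand is bounded. Integrate
$$\Big(\frac{|a|^2}{A}\Big)'=\frac{2\operatorname{Re}(\bar af\varphi)}{A}-\frac{|a|^2A'}{A^2},$$
noting that $|a|^2/A\to0$ at $x=0$. This gives $X\le2\sqrt X\,\|\varphi\|$. ∎

**Theorem 2 (Landscape law).** *For every real potential, every $E$ and every $\varepsilon>0$, the bounds (8) and (9) hold.*

*Proof.* If $|E_j-E|\le\varepsilon$, then $h_j\ge1/2$. The left inequality of (9) follows from (7) and $T\le1$.

For such a state let $P=\int_\Omega\psi_j^2$. Apply Theorem 1 with $r=\sqrt2\,\varepsilon$ and $R=0$. Here $y\le2\sqrt2$ everywhere, $y<1/\sqrt2$ outside $\Omega$, and $\Omega_r\subset\Omega$. Hence
$$(\sqrt2-1)(1-P)\le P/\sqrt2,$$
which forces $P>1/3$. With $I=(0,L)$ in (9), we get the left inequality of (8).

For the right inequality of (9), let $x_-$ be the left end of $I^+$, and take $x\in I\cap\Omega$. We have $A=we^{2\tau}$, $w(x)\ge1/8\varepsilon$ and $w(x_-)\le1/2\varepsilon$. Therefore $A(x_-)/A(x)\le4e^{-6}$; this ratio is zero if $x_-=0$.

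Consider the test function $\chi=\bar f\,1_{(x_-,x)}/\sqrt{A(x)}$, whose norm is at most $1$. On $(x,L)$,
$$\mathcal G\chi=g\,\frac{A(x)-A(x_-)}{\sqrt{A(x)}}.$$
So $\|\mathcal G\chi\|\ge(1-4e^{-6})\,w(x)$. Put $a_j(x)=\int_0^xf\,1_{I^+}\psi_j$, so that $|\langle\psi_j,\chi\rangle|^2=|a_j|^2/A$. Let $\sum'$ run over the $j$ with $|E_j-E|\le10\varepsilon$. All other states have $h_j<1/101$, and Bessel's inequality gives
$$\frac{(1-4e^{-6})^2}{64}\le\varepsilon^2\|\mathcal G\chi\|^2=\sum_jh_j\frac{|a_j|^2}{A}\le\frac1{101}+{\sum_j}'\frac{|a_j|^2}{A}.$$
Thus $\sum'|a_j|^2/A\ge1/185$ on $I\cap\Omega$. By reflection, $\sum'|b_j|^2/B\ge1/185$ there, with $b_j(x)=\int_x^Lg\,1_{I^+}\psi_j$.

Multiply these two bounds by $A'/A$ and $-B'/B$ respectively, add them and integrate. By (S1) and Lemma 4, whose proof applies unchanged to $\varphi=1_{I^+}\psi_j$,
$$\frac4{185}\int_{I\cap\Omega}d\tau\le8\,{\sum_j}'\int_{I^+}\psi_j^2 .$$
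This is the right inequality of (9). Taking $I=(0,L)$ completes (8). ∎

Theorems 1 and 2 use only the product form of $G$. They therefore hold for arbitrary nonzero real hopping amplitudes.

### 4. Localization length and resonances

We use the following standard facts for a bounded stationary ergodic potential [19]. Almost surely, the empirical eigenvalue distribution converges weakly to an atomless probability measure $\nu$. The Lyapunov exponent of the transfer matrices satisfies the Thouless formula
$$\gamma(z)=\int\ln|E'-z|\,d\nu(E')\ge0\qquad(z\in\mathbb C).$$
For independent, identically distributed, nonconstant $V_n$, one has $\gamma(E)>0$ for all real $E$.

**Theorem 3 (Long chains).** *Fix $E$ and $\varepsilon>0$. Almost surely (10) and (11) hold, and $\Omega$ can be covered by $38(\bar T\gamma(z)+o(1))L$ intervals of intrinsic length $2$. As $\varepsilon\to0$:*

*(a) if $\gamma(E)>0$, then $\gamma(z)\to\gamma(E)$ and $\bar T\to0$;*

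*(b) if the transfer matrices at $E$ across all stretches of the chain are bounded by one constant, then $\bar T\to1$.*

*Proof.* Since $A(1)=1$ and $B(L-1)=|\det(H-z)|^{-2}$,
$$\tau(L-1)-\tau(1)=\ln|\det(H-z)|+\tfrac12\ln\big[w(1)\,w(L-1)\big].$$
The last term is bounded uniformly in $L$. Indeed $w\le1/2\varepsilon$. In the other direction, the equations
$$(V_1-z)g_1-g_2=1,\qquad g_1=(V_2-z)g_2-g_3$$
bound $w(1)^2=\sum_{n\ge2}|g_n|^2$ from below, and the same holds at $L-1$ by reflection. The first limit in (10) now follows from the Thouless formula.

By (7), $\int_1^{L-1}T\,d\tau$ differs from $\sum_jh_j$ by at most $2$. Divided by $L$, it tends to
$$\mu(\varepsilon)=\int\frac{\varepsilon^2\,d\nu(E')}{(E'-E)^2+\varepsilon^2}=\varepsilon\,\partial_\varepsilon\gamma(E+i\varepsilon).$$
As $\gamma(z)>\gamma(E)\ge0$, the second limit follows.

For $r=2\varepsilon$ we have $y=4\sqrt T$, and $1-y\le\sqrt{(1-y)_+}\le1$. Cauchy–Schwarz then gives (11).

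For the covering, choose a maximal set of points of $\Omega$ at mutual intrinsic distance at least $1$. By Lemma 1, $T\ge e^{-4s}/16$ at intrinsic distance $s$ from such a point. The disjoint neighborhoods of radius $1/2$ each contribute at least $(1-e^{-2})/32>1/38$ to $\int_0^LT\,d\tau=\sum_jh_j$. The neighborhoods of radius $1$ cover $\Omega$.

In case (a), $\gamma(z)$ decreases to $\gamma(E)$ by monotone convergence, and $\mu(\varepsilon)\to\nu(\{E\})=0$.

In case (b), let $C$ be the bound. Expanding a product of $n$ transfer matrices in powers of $\varepsilon$ bounds its norm by $C(1+C\varepsilon)^n$. Hence $\gamma(z)\le C\varepsilon$. Since $\bar T\le1$, the ratio $\gamma(E+i\varepsilon)/\varepsilon$ is nonincreasing in $\varepsilon$, so it has a finite positive limit at $0$. Because $\mu$ is nondecreasing, for $0<s<1$,
$$\gamma(E+i\varepsilon)-\gamma(E+is\varepsilon)\le\mu(\varepsilon)\ln(1/s).$$
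Dividing by $\gamma(E+i\varepsilon)$ gives $\liminf\bar T\ge(1-s)/\ln(1/s)$. Now let $s\to1$. ∎

In the random dimer model, $V=\pm v$ is constant on consecutive pairs of sites. Take $0<v<1$ and $E=\pm v$. One kind of pair has transfer matrix $-\mathrm{Id}$. On the other kind, the one-site matrix has trace of modulus $2v<2$, so its powers are bounded. Case (b) applies.

### 5. Control inequality for wires and boxes

Let $\psi(n)\in\mathbb R^m$ in (1), and let each $V_n$ be a real symmetric $m\times m$ matrix. This includes the tight-binding Hamiltonian on any box of $\mathbb Z^d$. Take $\varepsilon>0$.

Let $F_n$ be the matrix solution of the homogeneous recursion with $F_0=0$, $F_1=\mathrm{Id}$. Let $K_n=G_{1n}$ be the blocks of the first row of $G$. As in Lemma 1,
$$G_{nk}=F_nK_k\quad(n\le k),\qquad G^t=G,\qquad F_{L+1}K_L=\mathrm{Id}.$$
Each $F_n$, $n\geq1$, is invertible, since otherwise a truncation of $H$ would have the nonreal eigenvalue $z$. The matrices
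$$A=\int_0^xF^*F,\qquad B=\int_x^LKK^*$$
are positive definite on $(0,L)$. Define
$$M=B^{-1/2}(B^{1/2}AB^{1/2})^{1/2}B^{-1/2},\qquad w=\operatorname{tr}(BM).$$
Then $MBM=A$. The eigenvalues of $BM$ are the square roots of those of $AB$, that is, the nonzero singular values of $1_{<x}\mathcal G1_{>x}$. Let $\kappa(x)$ be half the smallest eigenvalue of $M^{-1}M'$. For $m=1$, $\kappa=\tau'$.

**Theorem 4 (Confinement in any dimension).** *One has $\kappa>0$. For every $m$, Theorem 1 holds with this $w$, with $\psi_j^2$ replaced by $|\psi_j|^2$, and with the metric $(1-y)_+\,\kappa\,dx$. In particular $1/4\le\operatorname{dist}(z,\operatorname{spec}H)\max w\le m$.*

*Proof.* Differentiating $MBM=A$ gives the Lyapunov equation
$$M'(BM)+(MB)M'=X,\qquad X=F^*F+MKK^*M>0 .$$
The eigenvalues of $BM$ are positive, so
$$M'=\int_0^\infty e^{-sMB}Xe^{-sBM}\,ds>0 .$$
Thus $\kappa>0$. Multiplying the Lyapunov equation by $(M')^{-1}$ and taking the trace gives
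$$\operatorname{tr}\big[(M')^{-1}X\big]=2w. \tag{S6}$$

For a real normalized eigenstate $\psi$, put
$$a=\int_0^xF^*\psi,\qquad b=\int_x^LK\psi,\qquad c=M^{-1}a,\qquad Q=b^*Mb-c^*Mc .$$
Cauchy–Schwarz gives $aa^*\le A$ and $bb^*\le B$. So both terms of $Q$ lie in $[0,w]$, and $Q$ vanishes at the ends. We have
$$\psi=(E_j-z)\big(Fb+\overline{K^*Mc}\big),$$
$$Q'=b^*M'b+c^*M'c-2\operatorname{Re}\,\psi^t(K^*Mb+Fc).$$
With $\|\cdot\|_2$ the Hilbert–Schmidt norm, set
$$\alpha=|(M')^{1/2}c|,\quad \beta=|(M')^{1/2}b|,\quad p=\|F(M')^{-1/2}\|_2,\quad q=\|K^*M(M')^{-1/2}\|_2 .$$
By (S6), $p^2+q^2=2w$. The two identities for $\psi$ and $Q'$ give the other two relations of (S4).

Therefore (S2), (S5) and the first inequality of (S3) hold unchanged. In addition,
$$\sigma\ge2\kappa\,(b^*Mb+c^*Mc)\ge2\kappa|Q|,$$
so (S5) gives $Q'\ge2\kappa(1-y)|Q|$ wherever $y<1$. The proof of Theorem 1 now applies with $\phi'=\kappa(1-y)$. The upper bound on $w$ holds because the block has rank at most $m$. ∎
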